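# Quantum cavitation in liquid ³He: a crossover temperature independent of viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the quantum-to-thermal crossover temperature $T^*$ for cavitation in normal liquid ³He from Landau's kinetic theory, with no adjustable damping. At the frequency that fixes $T^*$, the two-body collision integral vanishes identically, whatever the scattering probability and the bubble profile. Viscosity therefore has no effect on $T^*$. The remaining collisionless problem has exactly one unstable mode at every metastable pressure, and it gives a $T^*$ that is positive and strictly below the ideal-fluid value. We derive the equation for this mode, solve it near saturation, and bound its solution from both sides near the spinodal.

---

Cavitation in superfluid ⁴He becomes independent of temperature at low $T$, as expected for tunneling [1]. For ³He, ideal-fluid calculations place the crossover near 120 mK [2,3], but no quantum plateau has been seen down to about 40 mK [4]. Jezek, Pi and Barranco [5] proposed dissipation as the cause. They added a viscous term to density-functional hydrodynamics and found a large drop in $T^*$. Their damping coefficient was a free parameter, and they cautioned that the measured viscosity probably exaggerates it.

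Later work recognized that the critical bubble is smaller than the quasiparticle mean free path. Caupin, Balibar and Maris argued that zero-sound stiffness lowers $T^*$ or suppresses the quantum regime [6]. Burmistrov and Dubovskii studied a thin-wall bubble with a ballistic friction known up to a factor of order one [7]. Burmistrov, Dubovskii and Okuda treated the spinodal region with a single relaxation time [8]. In their model $T^*$ depends on the collision rate, and in the collisionless limit it exceeds the ideal-fluid value. These approaches thus disagree even on the sign of the effect.

We settle the question within Landau's theory by applying the kinetic equation, collisions included, to the inhomogeneous critical bubble. The key step extends the first-Matsubara-frequency rule, established by Chubukov and Maslov for the self-energy and the optical conductivity [9]. We show that it holds for the whole collision operator, and that it removes collisions from the crossover problem.

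As in Ref. [5], the critical bubble is the spherical saddle point of a density functional. Its density $\rho_0(r)>0$ rises monotonically to the metastable value $\rho_m$, and the Hessian $H$ of the grand potential has exactly one negative eigenvalue. Also as in Ref. [5], $T^*$ is the temperature at which the bubble becomes unstable to a perturbation $e^{-i\omega\tau}$ in imaginary time, with $\omega=2\pi T$. (If the crossover is of first order, it occurs above $T^*$.) We assume that Landau's theory [10] holds locally, which requires $T\ll T_F$ and a slowly varying profile. We set $\hbar=k_B=1$.

At each point there is a Fermi momentum $p_F=(3\pi^2\rho_0)^{1/3}$, an effective mass $m^*$, a velocity $v_F=p_F/m^*$ and a density of states $N=3\rho_0/(p_Fv_F)$. The derivative along the orbit of a quasiparticle with direction $\mathbf n$ is

$$
D=v_F\,\mathbf n\cdot\nabla+\frac{v_F}{p_F}\left[\nabla p_F-\mathbf n\,(\mathbf n\cdot\nabla p_F)\right]\cdot\frac{\partial}{\partial\mathbf n}. \tag{1}
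$$

By Liouville's theorem, $D$ is antisymmetric for the measure $N\,d^3r\,d\mathbf n/4\pi$. We use this measure for all functions of $(\mathbf r,\mathbf n)$.

We begin with the quasiclassical equation of a normal Fermi liquid [11,12],

$$
Dg+[\hat\epsilon+iU+\Sigma,\;g]=0,\qquad g^2=1. \tag{2}
$$

Here $g(\mathbf n,\mathbf r;\epsilon,\epsilon')$ is the propagator integrated over the band energy. It is a matrix in the fermionic Matsubara frequencies, and $\hat\epsilon$ is the diagonal matrix of these frequencies. $U$ is the change in the Landau mean field. Two-body collisions contribute

$$
\Sigma(1;\epsilon,\epsilon')=(\pi T)^2\int_{234}W\sum g(3;\epsilon_3,\epsilon_3')\,g(4;\epsilon_4,\epsilon_4')\,g(2;\epsilon_2',\epsilon_2). \tag{3}
$$

The labels $1,\dots,4$ denote directions on the Fermi surface. The sum is restricted by $\epsilon+\epsilon_2=\epsilon_3+\epsilon_4$ and by the same relation for the primed frequencies. The weight $W\ge0$ contains the full scattering probability, the spin sums and momentum conservation. Its dependence on angles and on $r$ is arbitrary.

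The static bubble corresponds to $g=\mathrm{sgn}\,\hat\epsilon$. For a bosonic frequency $\omega'$, counting the terms in which the signs differ gives

$$
\pi T\sum_\epsilon \mathrm{sgn}\,\epsilon\;\mathrm{sgn}(\epsilon+\omega')=\Lambda-|\omega'|,\qquad
\pi T\sum_\epsilon \mathrm{sgn}\,\epsilon\;\mathrm{sgn}(\omega'-\epsilon)=-\Lambda+|\omega'|. \tag{4}
$$

The cutoff constant $\Lambda$ only renormalizes the quasiparticle parameters, whose physical values we already use [11,12], so it is dropped. With $\bar W=\int_{234}W$, the static self-energy is

$$
\Sigma_0(\epsilon)=-\pi T\,\bar W\,\mathrm{sgn}\,\epsilon\sum_{|\omega'|<|\epsilon|}|\omega'|
=\tfrac12\bar W\,(\pi^2T^2-\epsilon^2)\,\mathrm{sgn}\,\epsilon . \tag{5}
$$

Its continuation to real energy $E$ gives the familiar decay rate $\bar W(\pi^2T^2+E^2)$.

Now perturb the bubble at frequency $\omega=2\pi Tj$, with $j\geq1$. The condition $g^2=1$ allows a nonzero element $\delta g(\epsilon+\omega,\epsilon)$ only for the $j$ frequencies with $-\omega<\epsilon<0$. We denote it by $\delta g(\epsilon)$. Equation (2) becomes

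$$
\left[\omega+D+\Sigma_0(\epsilon+\omega)-\Sigma_0(\epsilon)\right]\delta g-2\,\delta\Sigma=2iU .
$$

Varying each propagator in Eq. (3) in turn, and using Eq. (4) for the other two, gives

$$
\delta\Sigma=\pi T\int_{234}W\sum_{\epsilon'}\Big\{|\epsilon+\epsilon'+\omega|\,\delta g(2,\epsilon')-|\epsilon-\epsilon'|\,\big[\delta g(3,\epsilon')+\delta g(4,\epsilon')\big]\Big\},
$$

where $\epsilon'$ runs over the same $j$ values. Summing two arithmetic series also gives

$$
\Sigma_0(\epsilon+\omega)-\Sigma_0(\epsilon)=-2\pi T\,\bar W\sum_{\epsilon'}|\epsilon-\epsilon'| .
$$

In terms of the deviation from local equilibrium, $\bar\nu=-i\omega\,\delta g/2$, the kinetic equation is therefore

$$
(\omega+D+C)\,\bar\nu=\omega U, \tag{6}
$$

$$
(C\bar\nu)(1,\epsilon)=-2\pi T\int_{234}W\sum_{\epsilon'}|\epsilon-\epsilon'|\,
\big[\bar\nu(1,\epsilon)+\bar\nu(2,-\omega-\epsilon')-\bar\nu(3,\epsilon')-\bar\nu(4,\epsilon')\big]. \tag{7}
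$$

At the crossover $j=1$. The only allowed frequencies are then $\epsilon=\epsilon'=-\pi T$, and the factor $|\epsilon-\epsilon'|$ is zero. This is our main result:

$$
\boxed{\,C\equiv0\quad\text{at}\quad\omega=2\pi T.\,} \tag{8}
$$

It holds at every point of the bubble, for every distortion of the Fermi surface and for every $W$. The collision term would otherwise be of relative order $T/T_F$. The thermal corrections omitted from Eqs. (2) and (3) are of relative order $(T/T_F)^2$, up to logarithms.

As a check, take $\bar\nu$ independent of $\epsilon$ and average Eq. (7) over $\epsilon$. Since $\sum_{a,b=1}^j|a-b|=j(j^2-1)/3$, one finds

$$
C\bar\nu=\tfrac13\,(4\pi^2T^2-\omega^2)\int_{234}W\,(\bar\nu_1+\bar\nu_2-\bar\nu_3-\bar\nu_4).
$$

At real frequencies this is Landau's law for the absorption of zero sound [13]. A static viscosity or relaxation time retains only the term $4\pi^2T^2$, which is exactly canceled at the crossover.

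The displacement of the Fermi surface is $\nu=\bar\nu-U$, and $\bar\nu=\mathcal A\nu$, where $\mathcal A$ is the Hessian of the Landau energy. Equations (6) and (8) thus give

$$
T^*=\frac{\lambda}{2\pi},\qquad \lambda\nu+D\mathcal A\nu=0 . \tag{9}
$$

Hence $\lambda$ is the growth rate of the critical bubble in the *collisionless* liquid. The harmonics $j\ge2$ do feel collisions, but only at relative order $\bar W\omega$. In the Fermi-liquid regime this cannot make them unstable first, because the kernel derived below increases with frequency.

To solve Eq. (9), let $\delta\rho$ be $N$ times the angular average of $\nu$. Let $\nu_1$ be the $l=1$ part of $\nu$, and let $\perp$ denote the part with $l\ge2$. Then

$$
\langle\nu,\mathcal A\nu\rangle=\langle\delta\rho,H\delta\rho\rangle+\langle\nu_1,(m^*/m)\,\nu_1\rangle+\|\nu_\perp\|^2, \tag{10}
$$

where $m$ is the atomic mass and the first term is an ordinary volume integral. We have set the Landau parameters $F_l$ to zero for $l\ge2$. Keeping them would only weight the norms by positive factors.

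Following Antonov's method in stellar dynamics [14], we separate the parts even and odd in $\mathbf n$. Write the odd part of $\mathcal A\nu$ as $\lambda\phi$. Equation (9) shows that the even part of $\nu$ is $-D\phi$, and that

$$
\lambda^2\mathcal A^{-1}\phi=D\mathcal AD\phi .
$$

This problem is self-adjoint with a positive weight, so $\lambda^2$ is real. Put $\phi=p_F\,\mathbf n\cdot\mathbf d+\phi_\perp$, where $\mathbf d(\mathbf r)$ is the displacement of the liquid. Then $\delta\rho=-\nabla\cdot(\rho_0\mathbf d)$ and

$$
\lambda^2=\max_\phi\;\frac{-\langle\delta\rho,H\delta\rho\rangle-\|(D\phi)_\perp\|^2}{\int m\rho_0\,d^2\,d^3r+\|\phi_\perp\|^2}. \tag{11}
$$

Omitting the two $\perp$ terms gives the ideal-fluid problem of Ref. [3], whose crossover temperature we call $T_0^*$. Three conclusions follow at every metastable pressure.

First, an unstable mode exists. The angular momentum $J=rp_F\sin\theta$ is conserved, where $\theta$ is the angle between $\mathbf n$ and $\mathbf r$. Since $rp_F(r)$ is increasing, every orbit has one turning point and escapes. Choose a smooth $\delta\rho_-$ of compact support with $\langle\delta\rho_-,H\delta\rho_-\rangle<0$. Put $V=\delta\rho_-/N$ and $\phi=D(\alpha^2-D^2)^{-1}V$ with $\alpha>0$. Then

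$$
-D\phi=V-\frac\alpha2\int_{-\infty}^{\infty}dt\;e^{-\alpha|t|}\,V(\mathbf r(t)). \tag{12}
$$

The integral is bounded because the orbits escape. At large $r$ it is confined to a solid angle of order $r^{-2}$, and it decays over a distance $v_F/\alpha$. The last term therefore has a squared norm of order $\alpha$. Its angular average and the gradient of that average are $O(\alpha/r^2)$. As $\alpha\to0$, the numerator of Eq. (11) consequently tends to $-\langle\delta\rho_-,H\delta\rho_-\rangle>0$. The continuous spectrum lies at $\lambda^2\le0$, since the distant liquid is locally stable, so the positive maximum is an eigenvalue.

Second, the mode is unique. Two independent modes would span a plane on which the numerator is positive definite. Their densities would then span a plane on which $H$ is negative definite, which is impossible. By rotational invariance, the unique mode is spherical.

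Third, both $\perp$ terms reduce the quotient, and they cannot both vanish. If $\phi_\perp=0$, then

$$
(D\phi)_\perp=p_Fv_F\,(d'-d/r)\,(\cos^2\theta-\tfrac13),
$$

which vanishes only for the non-normalizable displacement $d\propto r$. We have thus shown that

$$
\boxed{\,0<T^*<T_0^*\,} \tag{13}
$$

throughout the metastable region. This excludes both the suppression of the crossover considered in Ref. [6] and its enhancement found in Ref. [8].

The angular variables can be eliminated. Let $K_\lambda$ be the quadratic form obtained by minimizing

$$
\lambda^2\!\int m\rho_0d^2\,d^3r+\lambda^2\|\phi_\perp\|^2+\|(D\phi)_\perp\|^2 \tag{14}
$$

at fixed spherical $\delta\rho$. It increases with $\lambda$, and Eq. (11) says that the lowest eigenvalue of $H+K_\lambda$ is zero.

If $m$ is replaced by $m^*$, expression (14) equals $\lambda^2\|\phi\|^2+\|D\phi\|^2-\int\delta\rho^2/N$. A Lagrange multiplier $V(r)$ then gives $\phi=D(\lambda^2-D^2)^{-1}V$. Equation (12) yields $\delta\rho=\chi_\lambda V$, and the minimum is $\langle\delta\rho,(\chi_\lambda^{-1}-1/N)\delta\rho\rangle$. In orbit variables the measure is $(2/\pi)J\,dJ\,dt$, so

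$$
\langle V,\chi_\lambda V\rangle=\int NV^2\,d^3r-\frac\lambda\pi\int_0^\infty\! J\,dJ\iint dt\,dt'\,e^{-\lambda|t-t'|}\,V(r_J(t))\,V(r_J(t')). \tag{15}
$$

The orbits obey $\dot r_J=\pm v_F\sqrt{1-J^2/(r_Jp_F)^2}$. Restoring the mass $m$ does not affect the minimization, because $d$ is fixed by $\delta\rho$. We arrive at

$$
\left[H+\chi_\lambda^{-1}-\frac1N-\lambda^2\mathcal I\right]\delta\rho=0,\qquad
\langle\delta\rho,\mathcal I\delta\rho\rangle=\int(m^*-m)\rho_0d^2\,d^3r . \tag{16}
$$

This radial equation replaces the viscous eigenvalue equation of Ref. [5]. Its only inputs are the static functional and $m^*(\rho)$.

Near saturation $\lambda$ is small, and Eqs. (15) and (16) give $K_\lambda\simeq\lambda\Gamma$, with

$$
\langle\delta\rho,\Gamma\delta\rho\rangle=\frac1\pi\int J\,dJ\left(\int dt\,\frac{\delta\rho}{N}\right)^2 .
$$

The bubble has radius $R=2\sigma/|P|$, where $\sigma$ is the surface tension. Its unstable mode is $\delta\rho=-\rho_0'$, for which $\langle\delta\rho,H\delta\rho\rangle=-8\pi\sigma$. Since $\rho_0'/N=v_Fp_F'$, the time integral has the magnitude of the momentum transfer on reflection, $2p_F\cos\theta$. With $J=Rp_F\sin\theta$ this gives $\langle\delta\rho,\Gamma\delta\rho\rangle=3\pi\rho_mp_FR^2$, which is the wall formula of nuclear physics [15]. Hence

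$$
T^*\simeq\frac{P^2}{3\pi\sigma\rho_m\,p_F}\qquad(P\to0^-). \tag{17}
$$

The neglected terms are of relative order $\lambda R/v_F\propto|P|$. Equation (17) fixes the coefficient left open in Ref. [7], and it contains no Landau parameter.

Near the spinodal density $\rho_{sp}$ we use the standard cubic approximation [8]:

$$
\rho_0=\rho_m-2(\rho_m-\rho_{sp})\,Q(r/\ell),\qquad -\Delta Q+Q-Q^2=0 .
$$

Here $c$ is the sound velocity and $\ell\propto1/c$ is the correlation length. The Hessian is $H=(mc^2/\rho_m)L$, where $L=-\Delta+1-2Q$ has one negative eigenvalue.

To leading order in $\rho_m-\rho_{sp}$, the kernel $K_\lambda$ may be evaluated in the uniform liquid, where it governs the growth of spinodal waves [16]. Define $y=\lambda\ell/c$, $w=mc/p_F$ and $\mu=m^*/m$, and measure wave numbers $k$ in units of $1/\ell$. Then $\chi_\lambda=N[1-s\arctan(1/s)]$ with $s=\mu wy/k$, and Eq. (16) becomes

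$$
[L+\Phi(k^2)]\psi=0,\qquad \Phi=\frac{y^2}{k^2}+\frac{h(s)}{3\mu w^2},\qquad
h(s)=\frac1{1-s\arctan(1/s)}-1-3s^2 . \tag{18}
$$

The function $h$ comes from the last two terms of (14). These have the form $\lambda^2\|\phi_\perp\|^2+\|b+B\phi_\perp\|^2$, with $b\propto\delta\rho$ and $B\propto v_Fk$. Their minimum is $\langle b,\lambda^2(\lambda^2+BB^\dagger)^{-1}b\rangle$, so $h$ is a positive superposition of functions $s^2/(s^2+u)$ with $u\geq0$.

It follows that $x\Phi(x)$ is concave in $x$. The function $1/\Phi(x)$ is concave too. Indeed, $\Phi=\sum_i1/a_i(x)$ with each $a_i$ affine and positive, so $1/\Phi$ is the minimum of $\sum_it_i^2a_i(x)$ subject to $\sum_it_i=1$.

Let $[\,\cdot\,]$ denote an average with weight $|\hat Q(k)|^2$, and put $M_n=\int Q^n/\int Q^2$. The virial identities give $[k^2]=1$ and $M_3=2$. The equation for $Q$ gives $L\Delta Q=2|\nabla Q|^2$ and $(n+1)\int Q^n|\nabla Q|^2=\int(Q^{n+3}-Q^{n+2})$. Therefore

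$$
E_-\equiv-\frac{\langle\Delta Q,L\Delta Q\rangle}{\|Q\|^2}=\tfrac23M_5-\tfrac53M_4+2,\qquad [k^4]=M_4-3,\qquad [k^6]=1+2E_- .
$$

The two unknown moments can be evaluated by hand. We use the power series of $Q$, starting from $Q(0)=4.1917$, and its tail $Q\simeq16\,e^{-r}/r$. At $r=0.5,1,\dots,4$ the values are 3.682, 2.583, 1.560, 0.870, 0.469, 0.250, 0.134 and 0.072. The trapezoidal rule gives $M_4=5.10$ and $M_5=14.72$. As checks, it reproduces $M_3=2$ and the known barrier $\int Q^2/3=43.66$ [8] to better than 0.1%.

For a lower bound on $y$, use $\Delta Q$ as a trial function in $L+\Phi\ge0$. Jensen's inequality gives

$$
E_-\le[k^4\Phi]\le\kappa_-^2\,\Phi(\kappa_-^2),\qquad \kappa_-^2=[k^4].
$$

For an upper bound we use an argument of Temple's type [17]. Let $f=Q^2+4Q$, so that $\hat f=(k^2+5)\hat Q$. The identities $LQ=-Q^2$ and $L(2Q+\mathbf r\cdot\nabla Q)=-2Q$ show that $f=Lq$, with

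$$
q=-5Q-2\,\mathbf r\cdot\nabla Q,\qquad \langle q,Lq\rangle=-14\|Q\|^2 .
$$

Since $L$ has only one negative direction, it is nonnegative on functions $L$-orthogonal to $q$. The solution of Eq. (18) therefore satisfies

$$
\langle\psi,\Phi\psi\rangle=-\langle\psi,L\psi\rangle\le\frac{\langle\psi,f\rangle^2}{14\|Q\|^2}
\le\frac{\langle\psi,\Phi\psi\rangle}{14}\left[\frac{(k^2+5)^2}{\Phi}\right].
$$

The concavity of $1/\Phi$ now gives $\kappa_+^2\Phi(\kappa_+^2)\le E_+$, where

$$
\kappa_+^2=\frac{[k^2(k^2+5)^2]}{[(k^2+5)^2]},\qquad E_+=\frac{[k^2(k^2+5)^2]}{14}.
$$

Both inequalities are monotonic in $y$. Thus $y_-\le y\le y_+$, where

$$
y_\pm^2+\frac{\kappa_\pm^2}{3\mu w^2}\,h\!\left(\frac{\mu wy_\pm}{\kappa_\pm}\right)=E_\pm, \tag{19}
$$

with $(E_-,\kappa_-^2)=(3.31,\,2.10)$ and $(E_+,\kappa_+^2)=(3.83,\,1.45)$. Table I lists the roots. Setting $h=0$ gives $1.82\le y\le1.96$ for the ideal fluid [18].

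At the spinodal $w\to0$ and $h\simeq\pi s/2$, so

$$
T^*\simeq\frac{3\,\Theta}{\pi^2}\,\frac{mc^2}{p_F\,\ell}\;\propto\;(P-P_{sp})^{3/4},\qquad 2.28\le\Theta\le3.19 . \tag{20}
$$

The effective mass has again dropped out. The exponent is 1/2 for an ideal fluid or a constant viscosity, and 1/4 in the relaxation-time model of Ref. [8].

To compare the theories, take the first row of Table I of Ref. [5]: $P=-3.08$ bar, $\rho_m=0.0123$ Å⁻³, $c=42.3$ m/s and a barrier of 1.3 K. Matching the barrier, with $\rho_{sp}=0.01191$ Å⁻³, gives $\ell\approx9.75$ Å. Then $w=0.28$ and $T^*=53\,y$ mK. We take $\mu=2$ [8]. Within the cubic approximation, $T^*$ lies between 60 and 76 mK, while the ideal fluid gives 96–103 mK.

The viscous model has $\Phi=y^2/k^2+\xi y/(m\rho_mc\ell)$, which has the same concavity properties and so obeys the same bounds. For $\xi=100\ \mu$P, rescaled with density as in Ref. [5], it gives 30–46 mK. If $\xi$ is instead allowed to grow as $T^{-2}$ below 100 mK, the upper inequality requires $y^2+12.8/y\le3.83$, which has no positive solution. Used self-consistently, the viscous model would thus remove the crossover at this pressure, contrary to Eq. (13).

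These figures compare the theories within one approximation and are not precision predictions. At this pressure the full functional gives $T_0^*=81$ mK [5], about 20% below the cubic value.

In conclusion, quasiparticle collisions drop out of the crossover temperature of a Fermi liquid, because the collision operator vanishes at $\omega=2\pi T$. The reduction of $T^*$ found in Ref. [5] survives at every pressure, but it is caused by the ballistic distortion of the Fermi surface and involves no free parameter. Near the spinodal it is considerably smaller than the viscous estimate. We have not solved Eq. (16) for a realistic functional at the experimental cavitation pressure. That calculation would decide whether dissipation alone accounts for the missing plateau.

**TABLE I.** Bounds on $y=2\pi T^*\ell/c$ in the cubic approximation, from Eq. (19) with $m^*/m=2$.

| $w=mc/p_F$ | 0.10 | 0.20 | 0.28 | 0.40 |
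|---|---|---|---|---|
| $y_-$ | 0.43 | 0.85 | 1.13 | 1.40 |
| $y_+$ | 0.61 | 1.16 | 1.45 | 1.68 |

**References**

[1] H. Lambaré *et al.*, Eur. Phys. J. B **2**, 381 (1998).

[2] H. J. Maris, J. Low Temp. Phys. **98**, 403 (1995).

[3] M. Guilleumas, M. Barranco, D. M. Jezek, R. J. Lombard and M. Pi, Phys. Rev. B **54**, 16135 (1996).

[4] F. Caupin and S. Balibar, Phys. Rev. B **64**, 064507 (2001).

[5] D. M. Jezek, M. Pi and M. Barranco, Phys. Rev. B **60**, 3048 (1999).

[6] F. Caupin, S. Balibar and H. J. Maris, J. Low Temp. Phys. **126**, 91 (2002).

[7] S. N. Burmistrov and L. B. Dubovskii, JETP **91**, 768 (2000); arXiv:2109.10978.

[8] S. N. Burmistrov, L. B. Dubovskii and Y. Okuda, arXiv:cond-mat/0402287.

[9] A. V. Chubukov and D. L. Maslov, Phys. Rev. B **86**, 155136 (2012); D. L. Maslov and A. V. Chubukov, *ibid.* **86**, 155137 (2012).

[10] G. Baym and C. Pethick, *Landau Fermi-Liquid Theory* (Wiley, New York, 1991).

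[11] G. M. Eliashberg, Sov. Phys. JETP **14**, 886 (1962).

[12] J. W. Serene and D. Rainer, Phys. Rep. **101**, 221 (1983).

[13] L. D. Landau, Sov. Phys. JETP **5**, 101 (1957).

[14] V. A. Antonov, Sov. Astron. **4**, 859 (1961). For the growth of a thermal critical bubble coupled to a kinetic equation, see J. Hirvonen, arXiv:2403.07987.

[15] J. Blocki *et al.*, Ann. Phys. (N.Y.) **113**, 330 (1978).

[16] C. J. Pethick and D. G. Ravenhall, Ann. Phys. (N.Y.) **183**, 131 (1988). Landau damping also enters the treatment of nucleation in boson-fermion mixtures by D. Solenov and D. Mozyrsky, arXiv:0712.0557.

[17] G. Temple, Proc. R. Soc. London A **119**, 276 (1928).

[18] Reference [8] quotes the approximate value $y^2\approx6.11$ for the ideal fluid, which lies outside this interval. Taking $f=Q$ in our argument gives $y^2\le4$ with no numerical input.
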